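\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Gto}{\stackrel{G}{\rightharpoonup}}
\newcommand{\critJ}{\mathrm{crit}(\cJ)}
\newcommand{\dist}{\operatorname{dist}}
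\newcommand{\triple}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}

\title[A short proof of the multiplicity of critical orbits]
{A short proof of the multiplicity of critical orbits for strongly indefinite
functionals with sign-changing nonlinear part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bernini, Bieganowski and Strzelecki on
infinitely many critical orbits of even, strongly indefinite functionals, after a
necessary correction. As printed, the theorem is false: we exhibit a functional
that satisfies all its hypotheses and has exactly five critical points. We replace
one hypothesis by a weak form of the property that the original proof uses, and we
drop two others. The argument rests on one globally Lipschitz vector field and one
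application of the Borsuk--Ulam theorem. It needs no profile decomposition,
deformation lemma, admissible maps, pseudoindex or minimax values. The corrected
hypothesis holds in the applications to Schr\"odinger and Maxwell equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of critical points of an even $\cC^1$-functional
\begin{equation}\label{E:J}
\cJ(u)=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\cI(u),\qquad u=u^++u^-\in X^+\oplus X^-,
\end{equation}
on a real Hilbert space $X=X^+\oplus X^-$, where both summands may have infinite
dimension. The model is the energy of a periodic Schr\"odinger equation with $0$
in a spectral gap. That energy is invariant under a noncompact group $G$, so the
Palais--Smale condition fails and the objects to be counted are $G$-orbits of
critical points.

Multiplicity results for even superquadratic functionals go back to Ambrosetti and
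Rabinowitz \cite{AR} and, in the indefinite case, to Benci's pseudoindex theory
\cite{Benci}. For periodic problems, Coti Zelati and Rabinowitz \cite{CZR} showed
how a finiteness assumption on the critical orbits can substitute for compactness.
Kryszewski and Szulkin \cite{KS} combined these ideas with a weak--strong topology
$\tau$ and a degree adapted to it, and Bartsch and Ding \cite{BD} developed an
abstract theory along these lines. Szulkin and Weth \cite{SW} gave another
approach, based on a reduction that requires a monotone nonlinearity. In the
equations treated in \cite{BD,KS,SW} one has $\cI\geq0$.

If $\cI$ changes sign, then $\cJ$ need not be $\tau$-upper semicontinuous.
Existence results for this case are due to Chen and Wang \cite{CW} and to Bernini
and Bieganowski \cite{BB}. Gu and Zhou \cite{GZ} found infinitely many orbits for
a Schr\"odinger equation, and Bernini, Bieganowski and Strzelecki stated an
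abstract multiplicity theorem \cite[Theorem 3.2]{BBS}; see also the recent survey
\cite{Bi}. The proofs in \cite{BBS,GZ}, the only ones we know, follow the scheme
of \cite{KS}. They split Palais--Smale sequences into profiles, construct
admissible deformations for low and for high levels, and study minimax values
defined by pseudoindices.

Our aim is a much simpler proof of the abstract theorem. Its statement has to be
corrected first, because \emph{as printed in \cite{BBS,Bi} it is false}
(Appendix~\ref{appendix}). Hypothesis (A8) there controls $\cJ$ on
finite-dimensional subspaces $W\subset X^+$, whereas the proof uses an upper bound
for $\cJ$ on $W\oplus X^-$. In place of (A8) we assume only that
$\sup_{W\oplus X^-}\cJ<\infty$ for subspaces $W$ of arbitrarily large dimension.
This is less than the original proof uses. Nothing else is added, and two of the
other hypotheses become unnecessary.

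The idea is as follows. Suppose that there are finitely many critical orbits. The
$X^+$-components of the critical points then form a bounded, uniformly discrete
set $\cD$. Put small balls around the nonzero points of $\cD$ and give antipodal
balls opposite signs. Along a descending trajectory, the signs of the visited
balls define a function of time. Each change of ball costs a fixed amount of
energy, so at positive levels this function has fewer than $m$ sign changes, for
some fixed $m$. It therefore vanishes identically once its first $m$ moments
vanish. These are $m$ odd equations for the initial point, and the Borsuk--Ulam
theorem solves them. We obtain arbitrarily long trajectories that stay at positive
levels and away from $\cD$, and a passage to the limit gives a contradiction.

The count of sign changes replaces the whole index theory. Several other
ingredients are borrowed. The topology $\tau$, and the gluing of constant vectors
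over $\tau$-neighborhoods, come from \cite{KS}. Lemma~\ref{L:gap}, which replaces
the profile decomposition, is an abstract version of \cite[Lemma 2.14]{SW}, and
Lemma~\ref{L:visit} adapts the annulus argument used in \cite{KS,SW}. The level
$\beta_0$ below is a variant of one introduced in \cite{GZ}. Applying the
Borsuk--Ulam theorem on the preimage of a ball is standard in symmetric mountain
pass arguments, and its use for moment equations is familiar from approximation
theory \cite{HR}.

Section~\ref{sect:funct} fixes the setting and recalls two classical facts.
Section~\ref{sect:abstr} contains the corrected theorem and its proof, and in
Section~\ref{sect:appl} we check the corrected hypothesis for the equations of
\cite{BBS}. The counterexample is in Appendix~\ref{appendix}.

\section{Functional setting}\label{sect:funct}

Throughout, $(X,\langle\cdot,\cdot\rangle)$ is a separable real Hilbert space,
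$X=X^+\oplus X^-$ is an orthogonal decomposition, and $\cJ\in\cC^1(X,\R)$ has the
form \eqref{E:J}. We write $\nabla\cJ$ for the gradient, $\critJ$ for its zero
set, and
\[
\cJ^\beta:=\{u\in X:\cJ(u)\leq\beta\},\qquad \cS_r^+:=\{u\in X^+:\|u\|=r\}.
\]

\subsection{Dislocation spaces}
Let a group $G$ act on $X$ by unitary operators. Two points are
\emph{geometrically distinct} if their $G$-orbits differ. We write $\xi_n\Gto0$ if
$\sup_{g\in G}\langle\xi_n,g\varphi\rangle\to0$ for each $\varphi\in X$. This is
the case whenever $g_n\xi_n\weakto0$ for every sequence $(g_n)\subset G$, as one
sees by letting $g_n^{-1}$ nearly attain the supremum. As in \cite{BBS}, we
consider the condition
\begin{equation}\label{GWC}\tag{GWC}
\cI'(v_n)(\xi_n)\to0\quad\text{whenever $(v_n)$ is bounded and }\xi_n\Gto0 .
\end{equation}

\begin{Def}[\cite{TF,BBS}]
The pair $(X,G)$ is a \emph{dislocation space} if $g_nu_n\weakto0$ along a
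subsequence whenever $u_n\weakto0$ and $(g_n)\subset G$ does not tend to $0$ in
the weak operator topology. It has the \emph{discreteness property} if, for each
finite $\cA\subset X$ and each $\ell\in\N$, the distances between distinct points
of
\[
[\cA,\ell]:=\{g_1u_1+\dots+g_ju_j:\ 1\leq j\leq\ell,\ g_i\in G,\ u_i\in\cA\}
\]
are bounded away from zero.
\end{Def}

Of this definition we shall use only the discreteness property with $\ell=1$.

\subsection{\texorpdfstring{$\tau$}{tau}-topology}
Let $(e_k)_{k\geq1}$ be an orthonormal basis of $X^-$. The topology $\tau$ of
\cite{KS} is given by the norm
\[
\triple{u}:=\max\Big\{\|u^+\|,\ \sum_k2^{-k}|\langle u^-,e_k\rangle|\Big\}.
\]
Since $\|u^+\|\leq\triple{u}\leq\|u\|$, this norm makes $X$ a separable metric
space. A bounded sequence $(u_n)$ is $\tau$-convergent to $u$ exactly when
$u_n^+\to u^+$ and $u_n^-\weakto u^-$.

\subsection{Odd maps and sign changes}

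\begin{Th}[Borsuk--Ulam]\label{T:BU}
Let $\Omega$ be a bounded, open, symmetric neighborhood of $0$ in a Banach space
$Y$. Let $\Phi:\overline\Omega\to Y$ be odd and continuous, with
$(\mathrm{id}-\Phi)(\overline\Omega)$ relatively compact. If $\Phi$ takes values
in a proper subspace of $Y$, then $\Phi$ has a zero on $\partial\Omega$.
\end{Th}

Indeed, otherwise the Leray--Schauder degree $\deg(\Phi,\Omega,0)$ is odd by
Borsuk's theorem \cite[Theorem 8.3]{De}, so $\Phi(\Omega)$ contains a neighborhood
of $0$. The next fact is also classical, see \cite[Part II]{PS}.

\begin{Lem}\label{L:moments}
Let $\phi:[0,T]\to\R$ be continuous, $\phi\not\equiv0$, and let
$\int_0^Tt^j\phi(t)\,dt=0$ for $0\leq j<m$. Then there are $t_0<\dots<t_m$ with
$\phi(t_{j-1})\phi(t_j)<0$ for $1\leq j\leq m$.
\end{Lem}

\begin{proof}
Otherwise there are $k<m$ points $s_1<\dots<s_k$ cutting $[0,T]$ into intervals on
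which $\phi$ is alternately nonnegative and nonpositive. Then
$\phi(t)\prod_{j=1}^k(t-s_j)$ does not change sign and has integral zero, so
$\phi\equiv0$.
\end{proof}

\section{Abstract critical point theory}\label{sect:abstr}

These are the hypotheses of \cite[Theorem 3.2]{BBS}, with their original
numbering.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} The pair $(X,G)$ is a dislocation space and has the discreteness
property, both $X^\pm$ are $G$-invariant, and $\dim X^+=\infty$.
\item\label{A2} $\cI(0)=0$, condition \eqref{GWC} holds, and
$\nabla\cI(u_n)\weakto\nabla\cI(u)$ whenever $u_n\weakto u$.
\item\label{A3} $\cJ(-u)=\cJ(u)=\cJ(gu)$ for all $u\in X$ and $g\in G$.
\item\label{A4} $\cJ$ has a nonzero critical point.
\item\label{A5} For some $r,r_0>0$ one has
$b:=\inf_{\cS_r^+}\cJ>a:=\sup\{\cJ(u):\|u^+\|<r_0\}$.
\item\label{A6} $\cJ(u_n)\to-\infty$ whenever $(u_n^+)$ is bounded and
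$\|u_n^-\|\to\infty$.
\item\label{A7} $\sup_B\cJ<\infty$ for each bounded $B\subset X$.
\item\label{A8} On each finite-dimensional subspace of $X^+$ one has
$\cI(u)/\|u\|^2\to\infty$ as $\|u\|\to\infty$.
\item\label{A9} For each $\beta\in\R$ there is $M_\beta>0$ such that
$\limsup\cJ(u_n)\leq\beta$ and $\nabla\cJ(u_n)\to0$ together imply
$\limsup\|u_n\|\leq M_\beta$.
\end{enumerate}
We replace (\ref{A8}) by the following condition.
\begin{enumerate}[label=(B),ref=B]
\item\label{B} There are finite-dimensional subspaces $W\subset X^+$ of
arbitrarily large dimension such that $\sup_{W\oplus X^-}\cJ<\infty$.
\end{enumerate}

\begin{Th}\label{T:main}
Suppose that \textup{(\ref{A1})--(\ref{A3})}, \textup{(\ref{A5})},
\textup{(\ref{A6})}, \textup{(\ref{A9})} and \textup{(\ref{B})} hold. Then
$\critJ$ contains infinitely many geometrically distinct points.
\end{Th}

\begin{Rem}
The proof of \cite[Lemma 3.12]{BBS} asserts that, for finite-dimensional
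$W\subset X^+$ and large $R$,
\[
\sup\{\cJ(v):v\in W\oplus X^-,\ \|v\|\geq R\}<\inf_{\|u\|\leq r}\cJ(u).
\]
This does not follow from (\ref{A1})--(\ref{A9}). Together with (\ref{A7}) it
implies (\ref{B}), so Theorem~\ref{T:main} covers every functional to which the
argument of \cite{BBS} applies. When $\dim X^-<\infty$ no correction is needed,
see Remark~\ref{R:finite}.
\end{Rem}

For the rest of this section the assumptions of Theorem~\ref{T:main} are in force.
Then $b>a\geq\cJ(0)=0$, and $\nabla\cJ$ is odd, $G$-equivariant and weakly
sequentially continuous. In particular,
\begin{equation}\label{E:weaklimit}
u_n\weakto u\ \text{ and }\ \nabla\cJ(u_n)\to0\quad\Longrightarrow\quad u\in\critJ.
\end{equation}

\begin{Lem}\label{L:bounded}
For each $R>0$ the set $\{u:\|u^+\|\leq R,\ \cJ(u)\geq0\}$ is bounded, and $\cJ$
is bounded on it.
\end{Lem}

\begin{proof}
The set is bounded by (\ref{A6}). Closed balls are weakly sequentially compact, so
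the weakly sequentially continuous map $\nabla\cJ$ is bounded on them. Hence so is
$\cJ$.
\end{proof}

Suppose, for a contradiction, that $\critJ$ is a union of finitely many orbits,
and put
\[
\cD:=\{v^+:v\in\critJ\}.
\]
Then $0\in\cD=-\cD$. Since $(gv)^+=gv^+$, we have $\cD=[\cA,1]$ for a finite set
$\cA$. Thus $\cD$ is bounded, and we can fix $\mu\in(0,r_0/2]$ such that
\begin{equation}\label{E:sep}
\|z-z'\|\geq5\mu\quad\text{for distinct }z,z'\in\cD.
\end{equation}
Almost critical points inherit a form of this separation.

\begin{Lem}\label{L:gap}
For each $\beta\in\R$ there is $\delta_\beta>0$ such that the set
\[
Z_\beta:=\{u\in\cJ^\beta:\|\nabla\cJ(u)\|<\delta_\beta\}
\]
is bounded and $\|u^+-v^+\|\notin[\mu,4\mu]$ for all $u,v\in Z_\beta$.
\end{Lem}

\begin{proof}
By (\ref{A9}), $Z_\beta$ is bounded if $\delta_\beta$ is small. If the second
property fails for every $\delta_\beta$, there are bounded sequences $(u_n)$,
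$(v_n)$ along which $\nabla\cJ\to0$ and such that $\xi_n:=u_n^+-v_n^+$ satisfies
$\mu\leq\|\xi_n\|\leq4\mu$.

Take any $(g_n)\subset G$. Every subsequence has a further subsequence along which
$g_nu_n\weakto u$ and $g_nv_n\weakto v$ for some $u,v$. These are critical points
by \eqref{E:weaklimit}, and $\|u^+-v^+\|\leq4\mu$, so $u^+=v^+$ by \eqref{E:sep}.
Hence $g_n\xi_n\weakto0$. This shows that $\xi_n\Gto0$, and \eqref{GWC} gives the
contradiction
\[
\mu^2\leq\|\xi_n\|^2=\big(\cJ'(u_n)-\cJ'(v_n)\big)(\xi_n)
+\big(\cI'(u_n)-\cI'(v_n)\big)(\xi_n)\to0.\qedhere
\]
\end{proof}

We now fix the constants. By Lemma~\ref{L:bounded},
\[
\beta_0:=\sup\{\cJ(u):\dist(u^+,\cD)\leq4\mu\}\in[0,\infty).
\]
Every critical point belongs to $Z_{\beta_0}$, so Lemma~\ref{L:gap} yields
\begin{equation}\label{E:shell}
\|\nabla\cJ(p)\|\geq\delta_{\beta_0}\quad\text{if }\ \mu\leq\|p^+-z\|\leq4\mu
\ \text{ for some }z\in\cD.
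\end{equation}
Choose first an integer $m$ and then, by (\ref{B}), a finite-dimensional subspace
$W\subset X^+$ such that, with $Y:=W\oplus X^-$,
\begin{equation}\label{E:constants}
\tfrac12m\mu\delta_{\beta_0}>\beta_0,\qquad\dim W>m,\qquad
\beta:=\sup_Y\cJ\in[0,\infty).
\end{equation}

\subsection*{Vector field and flow}
The set $\cJ^\beta\setminus\critJ$ is symmetric, and it is nonempty because it
contains $W\setminus\cD$. For $p$ in this set let
$w(p):=\nabla\cJ(p)/\|\nabla\cJ(p)\|$. There is $\eps(p)=\eps(-p)\in(0,\mu]$ such
that
\begin{equation}\label{E:local}
\langle\nabla\cJ(u),w(p)\rangle\geq\tfrac12\|\nabla\cJ(p)\|
\quad\text{if }\triple{u-p}<\eps(p)\text{ and }\cJ(u)\geq0.
\end{equation}
Indeed, if $\triple{u_n-p}\to0$ and $\cJ(u_n)\geq0$, then $(u_n)$ is bounded by
Lemma~\ref{L:bounded}, so $u_n\weakto p$ and
$\langle\nabla\cJ(u_n),w(p)\rangle\to\|\nabla\cJ(p)\|$.

By separability, countably many of the balls $\{u:\triple{u-p}<\eps(p)\}$ cover
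$\cJ^\beta\setminus\critJ$. Let $p_1,p_2,\dots$ be their centers, with repetitions
allowed, and put $p_{-i}:=-p_i$. With $i$ running over $\Z\setminus\{0\}$, define
\begin{gather*}
\theta_i(u):=2^{-|i|}\max\{0,\ \eps(p_i)-\triple{u-p_i}\},\\
\Psi(u):=\sum_i\theta_i(u)\,w(p_i),\qquad
c(u):=\frac12\sum_i\theta_i(u)\,\|\nabla\cJ(p_i)\|\in[0,\infty].
\end{gather*}
Call $p_i$ \emph{active} at $u$ if $\theta_i(u)>0$; in that case
$\|p_i^+-u^+\|<\mu$. The field $\Psi$ is odd, and
\begin{equation}\label{E:Lip}
\|\Psi(u)-\Psi(v)\|\leq2\triple{u-v}\leq2\|u-v\|\qquad\text{for all }u,v\in X.
\end{equation}
Hence the equation $\frac{d}{dt}\eta_t(u)=-\Psi(\eta_t(u))$, $\eta_0(u)=u$,
defines a global continuous flow on $X$, odd in $u$. The function $c$ serves as a
lower bound for the rate at which the flow loses energy. As a sum of nonnegative
$\tau$-continuous functions, it is $\tau$-lower semicontinuous. This is why no
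semicontinuity of $\cJ$ will be needed.

\begin{Lem}\label{L:flow}
The flow has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $t\geq0$ the set $\{\eta_t(u)-u:u\in X\}$ is relatively compact, and
\[
\triple{\eta_t(u)-\eta_t(v)}\leq e^{2t}\triple{u-v}.
\]
\item The function $t\mapsto\max\{\cJ(\eta_t(u)),0\}$ is nonincreasing. If
$\cJ(\eta_T(u))>0$, then
\[
\int_s^Tc(\eta_t(u))\,dt\leq\cJ(\eta_s(u))\qquad\text{for }0\leq s\leq T.
\]
\item Let $x\in X^+$, $\delta>0$ and $0<R_1<R_2$. Suppose that
$\|\nabla\cJ(p)\|\geq\delta$ for all $p\in\cJ^\beta$ with
$R_1-\mu\leq\|p^+-x\|\leq R_2+\mu$. If $\|\eta_t(u)^+-x\|$ takes both values $R_1$
and $R_2$ for $t\in[s,s']$, then
\[
\int_s^{s'}c(\eta_t(u))\,dt\geq\tfrac12\delta(R_2-R_1).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The values of $\Psi$ lie in the compact, convex, symmetric set
$C:=\{\sum_i2^{-|i|}s_iw(p_i):|s_i|\leq\mu\}$, so $\eta_t(u)-u\in tC$. The
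inequality follows from \eqref{E:Lip} and Gronwall's lemma.

(ii) Let $E(t):=\cJ(\eta_t(u))$. By \eqref{E:local},
$E'(t)\leq-c(\eta_t(u))\leq0$ whenever $E(t)\geq0$. Thus the $\cC^1$-function
$\max\{E,0\}^2$ is nonincreasing. If $E(T)>0$, then $E>0$ on $[0,T]$, and we
integrate the inequality for $E'$.

(iii) Pass to a subinterval on which $\|\eta_t(u)^+-x\|$ runs from one end of
$[R_1,R_2]$ to the other without leaving it. On this subinterval every active
$p_i$ has $\|\nabla\cJ(p_i)\|\geq\delta$, so
$c\geq\frac\delta2\sum_i\theta_i\geq\frac\delta2\|\Psi\|$ along this piece of the
trajectory. Its length is at least $R_2-R_1$.
\end{proof}

\begin{Lem}\label{L:visit}
If $u\in\cJ^\beta$ and $\int_0^\infty c(\eta_t(u))\,dt<\infty$, then
$\dist(\eta_t(u)^+,\cD)<2\mu$ for some $t\geq0$.
\end{Lem}

\begin{proof}
Write $\gamma(t):=\eta_t(u)$. By Lemma~\ref{L:flow}(ii), $\gamma$ stays in
$\cJ^\beta$. Choose $t_0\geq0$ with
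\[
\int_{t_0}^\infty c(\gamma(t))\,dt<\tfrac12\mu\delta_\beta,
\]
and let $P$ be the set of points $p_i$ that are active at $\gamma(t)$ for some
$t\geq t_0$.

\emph{Case 1: $\|\nabla\cJ\|$ is bounded away from zero on $P$.} Then
$\int_{t_0}^\infty\sum_i\theta_i(\gamma(t))\,dt<\infty$. So $\gamma$ has finite
length and converges in norm to some $v\in\cJ^\beta$, and $\theta_i(v)=0$ for all
$i$. The sets $\{\theta_i>0\}$ cover $\cJ^\beta\setminus\critJ$, hence $v$ is
critical and $\gamma(t)^+\to v^+\in\cD$.

\emph{Case 2: there is a sequence $(q_n)\subset P\cap Z_\beta$ with
$\nabla\cJ(q_n)\to0$.} Let $q_n$ be active at $\gamma(t_n)$, where $t_n\geq t_0$,
and put $x:=q_1^+$. By Lemma~\ref{L:gap}, we may apply Lemma~\ref{L:flow}(iii)
with $R_1=2\mu$, $R_2=3\mu$ and $\delta=\delta_\beta$. Since
$\|\gamma(t_1)^+-x\|<\mu$, the choice of $t_0$ forces $\|\gamma(t)^+-x\|<3\mu$ for
all $t\geq t_0$. Therefore $\|q_n^+-x\|<4\mu$, and Lemma~\ref{L:gap} improves this
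to $\|q_n^+-x\|<\mu$. The bounded sequence $(q_n)$ has a subsequence converging
weakly to some $v$, which is critical by \eqref{E:weaklimit}. Then
$\|v^+-x\|\leq\mu$, so $\|\gamma(t_1)^+-v^+\|<2\mu$.
\end{proof}

\subsection*{Moments along trajectories}
The next lemma is the only topological step of the proof.

\begin{Lem}\label{L:avoid}
For each $T>0$ there is $u\in Y$ such that $\eta_T(u)\in\cS_r^+$ and
$\dist(\eta_t(u)^+,\cD)\geq2\mu$ for all $t\in[0,T]$.
\end{Lem}

\begin{proof}
Choose signs $s_z=-s_{-z}\in\{-1,1\}$ for $z\in\cD\setminus\{0\}$ and set
\[
\sigma(x):=\sum_{z\in\cD\setminus\{0\}}s_z\max\{0,\ 2\mu-\|x-z\|\},\qquad x\in X^+.
\]
By \eqref{E:sep} the supports of the summands are at least $\mu$ apart, so
$\sigma$ is bounded, continuous and odd. Fix linearly independent
$f_0,\dots,f_{m-1}\in W$ and define
\begin{gather*}
\Omega:=\{u\in Y:\|\eta_T(u)\|<r\},\\
\Phi(u):=\eta_T(u)^-+\sum_{j=0}^{m-1}
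\Big(\int_0^Tt^j\sigma(\eta_t(u)^+)\,dt\Big)f_j .
\end{gather*}
The set $\Omega$ is an open symmetric neighborhood of $0$ in $Y$, and it is
bounded by Lemma~\ref{L:flow}(i). The map $\Phi:\overline\Omega\to Y$ is odd and
continuous, and its values lie in a proper subspace because $\dim W>m$. Moreover,
$u-\Phi(u)$ is the sum of $(u-\eta_T(u))^-$ and a bounded $W$-valued term, so
$(\mathrm{id}-\Phi)(\overline\Omega)$ is relatively compact.
Theorem~\ref{T:BU} provides $u\in\partial\Omega$ with $\Phi(u)=0$. For this $u$ we
have $\eta_T(u)\in\cS_r^+$, and the first $m$ moments of
$\phi(t):=\sigma(\eta_t(u)^+)$ vanish.

By Lemma~\ref{L:flow}(ii), $\cJ(\eta_t(u))\geq b>a$ on $[0,T]$, whence
$\|\eta_t(u)^+\|\geq r_0\geq2\mu$. It remains to prove that $\phi\equiv0$.
Otherwise take $t_0<\dots<t_m$ from Lemma~\ref{L:moments}. For each $j$ there is
$z_j\in\cD$ with $\|\eta_{t_j}(u)^+-z_j\|<2\mu$, and $z_j\neq z_{j-1}$ because the
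signs alternate. By \eqref{E:sep}, on $[t_{j-1},t_j]$ the distance from
$\eta_t(u)^+$ to $z_{j-1}$ passes from below $2\mu$ to above $3\mu$. Now
\eqref{E:shell} and parts (iii) and (ii) of Lemma~\ref{L:flow} give
\[
\tfrac12m\mu\delta_{\beta_0}\leq\int_{t_0}^Tc(\eta_t(u))\,dt
\leq\cJ(\eta_{t_0}(u))\leq\beta_0,
\]
contrary to \eqref{E:constants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $u_n\in Y$ be given by Lemma~\ref{L:avoid} for $T=n$. By
Lemma~\ref{L:flow}(ii),
\begin{equation}\label{E:cost}
\cJ(u_n)\geq b>0\qquad\text{and}\qquad
\int_0^nc(\eta_t(u_n))\,dt\leq\cJ(u_n)\leq\beta.
\end{equation}
Take $M>r$ with $Z_\beta\subset\{u:\|u\|<M\}$, and recall that
$\|\eta_n(u_n)^+\|=r$. If $\|u_n^+\|>M+\mu$, then Lemma~\ref{L:flow}(iii) applies
with $x=0$, $R_1=M+\mu$, $R_2=\|u_n^+\|$ and $\delta=\delta_\beta$. In either case
\eqref{E:cost} gives
\[
\|u_n^+\|\leq M+\mu+2\beta/\delta_\beta .
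\]
So $(u_n)$ is bounded by Lemma~\ref{L:bounded}. Since $\dim W<\infty$, a
subsequence is $\tau$-convergent to some $u\in Y\subset\cJ^\beta$. Along it,
$\triple{\eta_t(u_n)-\eta_t(u)}\to0$ for every $t\geq0$, by Lemma~\ref{L:flow}(i).
Consequently
\[
\dist(\eta_t(u)^+,\cD)\geq2\mu\quad\text{for all }t\geq0,
\qquad\text{and}\qquad\int_0^\infty c(\eta_t(u))\,dt\leq\beta,
\]
where the last bound follows from \eqref{E:cost}, the $\tau$-lower semicontinuity
of $c$ and Fatou's lemma. This contradicts Lemma~\ref{L:visit}.
\end{proof}

\begin{Rem}\label{R:finite}
If $\dim X^-<\infty$, the same proof works with (\ref{A8}) in place of (\ref{B}),
so in this case the theorem of \cite{BBS} holds as printed. In
\eqref{E:constants} take $Y:=W$ with $\dim W>m+\dim X^-$; then $\beta<\infty$ by
(\ref{A8}). In Lemma~\ref{L:avoid}, compose $\Phi$ with a linear injection of
$X^-\oplus\operatorname{span}\{f_0,\dots,f_{m-1}\}$ into $W$. Nothing else
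changes.
\end{Rem}

\section{Applications: Schr\"odinger and Maxwell equations}\label{sect:appl}

In \cite[Sections 4 and 5]{BBS} the abstract theorem is applied to
\[
-\Delta u+V(x)u=f(u)-\lambda g(u)\quad\text{in }\R^N,
\]
where $V$ is periodic and $0$ lies in a spectral gap, and to a variant with a
singular potential that describes cylindrically symmetric, time-harmonic
electromagnetic waves. In both problems there is $q>2$ such that $X$ embeds
continuously into $L^2(\R^N)\cap L^q(\R^N)$, and
\[
\cI(u)=\int_{\R^N}F(u)-\lambda\Gamma(u)\,dx,\qquad
F(s):=\int_0^sf(t)\,dt,\quad\Gamma(s):=\int_0^sg(t)\,dt.
\]
The assumptions made there on the continuous functions $f$ and $g$ include
\begin{equation}\label{E:fg}
F\geq0,\qquad\lim_{|s|\to\infty}\frac{F(s)}{|s|^q}=\infty,\qquad
\lim_{s\to0}\frac{g(s)}s=0,\qquad\sup_{s\in\R}\frac{|g(s)|}{1+|s|^{q-1}}<\infty,
\end{equation}
and $\lambda>0$ is taken small. The other hypotheses of Theorem~\ref{T:main} are
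verified in \cite{BBS}, so only (\ref{B}) has to be checked. We write $|\cdot|_q$
for the $L^q$-norm.

\begin{Prop}
In this setting, \textup{(\ref{B})} holds for all sufficiently small $\lambda>0$.
\end{Prop}

\begin{proof}
Fix $\eps>0$ with $2\eps|u|_2^2\leq\frac14\|u\|^2$ on $X$. By \eqref{E:fg} there
are $C_1,C_2>0$ such that $F(s)\geq2C_1|s|^q-\eps s^2$ and
$\Gamma(s)\leq C_2|s|^q+\eps s^2$. For $\lambda\leq\min\{1,C_1/C_2\}$ it follows
that
\[
\cJ(u)\leq\|u^+\|^2-\tfrac14\|u\|^2-C_1|u|_q^q .
\]
Let $W\subset X^+$ be finite-dimensional, and suppose that $u_n\in W\oplus X^-$
and $0\leq\cJ(u_n)\to\infty$. Then $\|u_n\|\to\infty$, and $v_n:=u_n/\|u_n\|$
satisfies $\|v_n^+\|\geq\frac12$ and $C_1|v_n|_q^q\leq\|u_n\|^{2-q}\to0$. The
latter implies $v_n\weakto0$ in $X$. Hence $v_n^+\to0$ in the finite-dimensional
space $W$, a contradiction.
\end{proof}

Thus Theorem~\ref{T:main} can take the place of \cite[Theorem 3.2]{BBS} in the
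proofs of \cite[Theorems 4.7, 5.1 and 5.4]{BBS}, and the correction does not
affect those statements.

\appendix

\section{A counterexample to the printed formulation}\label{appendix}

\begin{Prop}
There is a functional that satisfies \textup{(\ref{A1})--(\ref{A9})} and has
exactly five critical points.
\end{Prop}

\begin{proof}
Let $X^+$ and $X^-$ be two copies of $\ell^2$, write $u=(x,y)$, and let $G$ be the
trivial group. Then (\ref{A1}) holds, since each set $[\cA,\ell]$ is finite, and
$\Gto$ is weak convergence. The operator $Kx:=(x_k/k)_{k\geq1}$ is compact and
injective, and $|x_1|\leq\|Kx\|\leq\|x\|$. Put
\begin{gather*}
\psi(x):=\tfrac12\|x\|^2-x_1^4+\tfrac12x_1^6,\qquad h(x):=2\|Kx\|^2Kx,\\
\cJ(x,y):=\psi(x)-\tfrac12\|y-h(x)\|^2 .
\end{gather*}
This functional has the form \eqref{E:J} with
\[
\cI(x,y)=x_1^4-\tfrac12x_1^6+2\|Kx\|^6-2\|Kx\|^2\langle Kx,y\rangle .
\]
Since $\nabla_y\cJ=h(x)-y$, a point is critical exactly when $y=h(x)$ and
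$\nabla\psi(x)=0$. The last equation says that $x_k=0$ for $k\geq2$ and
$x_1(1-x_1^2)(1-3x_1^2)=0$. So there are five critical points, and (\ref{A4})
holds. Conditions (\ref{A3}), (\ref{A6}) and (\ref{A7}) are clear from the formula
for $\cJ$. We check the other four.

(\ref{A2}). We have $\cI(0)=0$, and $\cI$ is a continuous polynomial composed with
the compact operator $(x,y)\mapsto(K^{1/2}x,K^{1/2}y)$. Hence $\nabla\cI$ maps
weakly convergent sequences to norm convergent ones, with the expected limit. In
particular it maps bounded sets to relatively compact sets, which gives
\eqref{GWC}.

(\ref{A5}). If $\|x\|=\frac12$, then
$\cJ(x,0)\geq\frac18-\frac1{16}-\frac1{32}=\frac1{32}$. If $\|x\|<\frac15$, then
$\cJ(x,y)\leq\psi(x)\leq\frac12\|x\|^2\leq\frac1{50}$.

(\ref{A8}). We have $\cI(x,0)\geq\frac32\|Kx\|^6$, and on a finite-dimensional
subspace the norms $\|Kx\|$ and $\|x\|$ are equivalent.

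(\ref{A9}). Let $\limsup\cJ(x_n,y_n)\leq\beta$ and $\nabla\cJ(x_n,y_n)\to0$. Then
$y_n-h(x_n)\to0$, so $\limsup\psi(x_n)\leq\beta$. As
$\psi(x)\geq\frac12\|x\|^2-1$, we get $\limsup\|x_n\|^2\leq2\beta+2$ and
$\limsup\|y_n\|\leq2\limsup\|x_n\|^3$.
\end{proof}

In this example $\cJ(x,h(x))=\psi(x)\to\infty$ as $\|x\|\to\infty$, so $\cJ$ is
unbounded from above on $W\oplus X^-$ for every subspace $W\neq\{0\}$ of $X^+$.

\end{document}
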